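\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cG}{{\cal G}}
\begin{document}

\title{On the Absence of Purely Odd-Frequency Superconductivity in Eliashberg Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Eliashberg equations are examined for solutions with a gap that is odd in frequency. For retarded interactions mediated by bosons with a frequency-symmetric propagator, we prove that the even-frequency part of the Nambu self-energy determines the odd-frequency part uniquely. A purely odd gap is therefore impossible at any coupling strength and any positive temperature. The result covers phonons, spin fluctuations and dynamical screening, any number of bands, spin-orbit coupling, disorder, nonunitary pairing, first order transitions and spatially modulated states. It holds for both of the disputed sign conventions for the anomalous propagators. For interactions of arbitrary sign, we extend Heid's strong coupling inequality for the thermodynamic potential to anisotropic and nonunitary states and to all orders in the gap.
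\end{abstract}

\maketitle

\section{Introduction}

Fermi statistics allows the gap function of a superconductor to be odd in the Matsubara frequency. Berezinskii proposed such a state for triplet pairs \cite{ber}, and Balatsky and Abrahams for singlet pairs \cite{BA}. Odd-frequency correlations are now known to accompany ordinary superconductivity near interfaces, in magnetic fields and in multiband metals \cite{LB}. It is a separate question whether an odd-in-$\omega$ gap can form by itself.

Heid found that a uniform odd-frequency state which grows continuously out of the normal state raises the thermodynamic potential \cite{heid}. His argument covers weak coupling, and strong coupling for isotropic systems with singlet or unitary triplet pairs. It leaves open anisotropy and nonunitary pairing at strong coupling, first order transitions, and spatial modulation. The conclusion was later challenged in Refs.~\cite{SMM,KFM}, where a different relation between the two anomalous propagators reverses the sign. Fominov {\it et al.} showed that this relation admits no Hamiltonian description \cite{FTAE}. Recently, Sano {\it et al.} related induced odd-frequency pairs to a reduction of $T_c$ at weak coupling \cite{SSA}.

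A second line of work asks whether the equations have odd solutions at all. Abrahams {\it et al.} noticed that the normal self-energy defeats a spin-independent attraction in the odd channel, and suggested spin-dependent interactions as a remedy \cite{ABSA}. Pimenov and Chubukov proved that there is no odd-frequency instability in an isotropic model with Einstein phonons \cite{PC}. The strongest results we know of are those of Langmann, Hainzl, Seiringer and Balatsky \cite{LHSB}. For uniform states of a single inversion-symmetric band they exclude odd solutions, also below $T_c$, when the attraction comes from phonons. With spin fluctuations they exclude the triplet channel. They leave open the singlet state proposed near antiferromagnetic critical points \cite{FKM}, and they point to multiband systems as a promising place to look.

Here we show that boson exchange produces no purely odd solution in any of the cases just listed. The main result is that the odd-frequency part of the self-energy is a single-valued function of its even-frequency part. It therefore has every symmetry that the even part has. In particular, it cannot break gauge symmetry by itself. An inequality makes this quantitative by bounding the odd component of the gap in terms of the even one.

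Section IIA sets up the equations. Section IIB treats the linearized gap equation, for which the argument takes a few lines, and Section IIC proves the main result. In Section IID we remove the assumption of a frequency-symmetric propagator in the Fermi-surface limit. Section IIE extends Heid's thermodynamic argument for interactions of arbitrary sign. The remaining possibilities are discussed in Section III.

\section{Stability analysis}

\subsection{Formalism}

We use Nambu notation at temperature $T>0$, with $\omega_n=(2n+1)\pi T$. The matrix $\tau_3$ equals $+1$ on particle states and $-1$ on hole states. The Dyson equation is
\begin{equation}
G(k,\omega_n)^{-1}=i\omega_n-H(k)-\Sigma(k,\omega_n).
\label{dyson}
\end{equation}
The matrices may have any finite size. For a uniform state $k$ is the momentum. For pairs of total momentum ${\bf q}$ it labels the spinor $(c_{{\bf k}+{\bf q}/2},c^\dagger_{-{\bf k}+{\bf q}/2})$. For a general inhomogeneous sample it is omitted, and the lattice sites are counted among the matrix indices. We make three assumptions.
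\begin{itemize}
\item[(i)] $H$ is Hermitian and commutes with $\tau_3$. It may contain any band structure, spin-orbit coupling, magnetic field or static potential.

\item[(ii)] The self-energy has the Eliashberg form
\begin{equation}
\Sigma(k,\omega_n)=\Sigma_0(k,\omega_n)
+T\sum_{m,k'}\sum_{ab}D_{ab}(\omega_n-\omega_m)\,
\gamma_a\,G(k',\omega_m)\,\gamma_b^\dagger .
\label{sigma}
\end{equation}
The boson propagator $D$ and the vertices $\gamma_a$ may depend on $k$ and $k'$ in any way. The vertices conserve charge, $[\gamma_a,\tau_3]=0$. The term $\Sigma_0$ is Hermitian and even in $\omega_n$. It collects the Hartree terms and the mean fields of all instantaneous interactions, of either sign, including a Coulomb pseudopotential.

\item[(iii)] The matrix $D=(D_{ab})$ is Hermitian, and
\begin{equation}
D(\nu)=D(-\nu),\qquad D(\nu)\ge D(\nu')\quad\text{for }|\nu|\le|\nu'| .
\label{mono}
\end{equation}
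\end{itemize}
Inequalities between Hermitian matrices refer to their quadratic forms.

Frequency symmetry of the interaction is also assumed in Ref.~\cite{LHSB} and in the strong coupling part of Ref.~\cite{heid}. The second condition in (\ref{mono}) then holds for every physical boson, because the spectral representation reads
\begin{equation}
D(\nu)=\int_0^\infty\frac{2\Omega\,\rho(d\Omega)}{\Omega^2+\nu^2}
+\rho_0\,\delta_{\nu,0},
\qquad \rho\ge0,\quad\rho_0\ge0 .
\label{spec}
\end{equation}
This includes phonons, damped spin and orbital fluctuations, and the retarded part of the screened Coulomb interaction. The last term also describes impurities in the Born approximation. If $D$ is determined self-consistently, we hold it fixed at its value in the solution under study.

Superscripts $e$ and $o$ denote even and odd parts, as in
$\Sigma^{e,o}=[\Sigma(\omega_n)\pm\Sigma(-\omega_n)]/2$. The gap matrix and the pair amplitude are
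\begin{equation}
\phi=\tfrac12(\Sigma-\tau_3\Sigma\tau_3),\qquad
F=\tfrac12(G-\tau_3G\tau_3).
\end{equation}
Take the odd part of (\ref{sigma}) and combine the terms with $\pm\omega_m$. For $n\ge0$ this gives $\Sigma^o=K[G^o]$, where
\begin{equation}
K[C](k,\omega_n)=T\sum_{m\ge0,\,k'}\sum_{ab}
\big[D(\omega_n-\omega_m)-D(\omega_n+\omega_m)\big]_{ab}\,
\gamma_a\,C(k',\omega_m)\,\gamma_b^\dagger .
\label{K}
\end{equation}
By (\ref{mono}) the matrix in square brackets is positive semidefinite. Diagonalizing it turns each summand into a sum of terms $LCL^\dagger$, where $L$ is a linear combination of the $\gamma_a$. Hence
\begin{equation}
C\ge0\ \Rightarrow\ K[C]\ge0,\qquad
K[\tau_3C\tau_3]=\tau_3K[C]\tau_3 .
\label{Kprop}
\end{equation}
These two properties are all that the estimates of Sections IIB and IIC require of the interaction. A symmetric frequency cutoff does not affect them.

From now on $\omega$ stands for a positive Matsubara frequency, and $\re C=(C+C^\dagger)/2$. We define Hermitian matrices $A,B,X,Y$ by
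\begin{equation}
M=\omega+i(H+\Sigma)=A+iB,\qquad R=M^{-1}=iG=X+iY .
\end{equation}
Since $R+R^\dagger=R(M^\dagger+M)R^\dagger=R^\dagger(M^\dagger+M)R$, we have
\begin{equation}
X=RAR^\dagger=R^\dagger AR .
\label{ward}
\end{equation}

For a system described by a Hamiltonian, $G(-\omega)=G(\omega)^\dagger$. This is the convention of Ref.~\cite{heid}, and we use it unless stated otherwise. It gives $A=\omega+i\Sigma^o$, $B=H+\Sigma^e$ and $X=iG^o$. The odd part of the Eliashberg equations becomes
\begin{equation}
A=\omega+K[X],\qquad X=\re\,(A+iB)^{-1}.
\label{odd}
\end{equation}

By a solution we always mean one with $A>0$ and with $\|\Sigma^o\|/\omega$ bounded, where $\|\cdot\|$ is the operator norm. The first requirement is causality. The Lehmann representation makes $X$ an integral of $\omega/(\omega^2+E^2)$ against a positive spectral function, and by (\ref{ward}), $X>0$ is equivalent to $A>0$. Equations (\ref{Kprop}) and (\ref{odd}) then give $A\ge\omega$. The second requirement says that the largest renormalization factor,
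\begin{equation}
Z=\sup_{k,\omega}\|A\|/\omega ,
\end{equation}
is finite. At $T>0$ it holds for every bounded self-energy. It is automatic if $D\ge0$ and
\[
v^2=\sup_k\Big\|T\sum_{\nu,k'}\sum_{ab}D_{ab}(\nu)\gamma_a\gamma_b^\dagger\Big\|<\infty ,
\]
that is, if the fluctuating potential has a finite mean square. Indeed, $A\ge\omega$ implies $\|R\|\le1/\omega\le1/\pi T$, so that $Z\le1+(v/\pi T)^2$.

The bound $A\le Z\omega$ will be used in the form
\begin{equation}
A-\omega\le\kappa A,\qquad \kappa=1-1/Z<1 .
\label{kappa}
\end{equation}
For positive definite matrix functions $A$ and $A'$ we introduce the norm
\begin{equation}
|C|_{A,A'}=\sup_{k,\omega}\big\|A^{-1/2}\,C\,A'^{-1/2}\big\| .
\end{equation}
For Hermitian $C$, the statement $|C|_{A,A}\le s$ is equivalent to $\pm C\le sA$.

Below, $K$ acts only on Hermitian functions bounded above and below by multiples of the functions $X$ of the solutions considered. Each term of (\ref{K}) preserves such bounds, so all sums converge.

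\subsection{Linearized gap equation}

Consider a normal solution, $\phi=0$, and add an infinitesimal odd gap. This changes $A$ by the Hermitian matrix $a=i\phi^o$, and $R$ by $-RaR$. The odd gap generated by the interaction is
\begin{equation}
{\cal L}[a]=-K[\re(RaR)] .
\end{equation}
If the linearized equation conserves frequency parity, ${\cal L}$ is its kernel in the odd channel. Otherwise it is the odd-odd block of that kernel.

Let $s=|a|_{A,A}<\infty$. For any vector $\psi$, the Schwarz inequality and (\ref{ward}) give
\begin{equation}
|\psi^\dagger RaR\,\psi|
\le s\,\|A^{1/2}R^\dagger\psi\|\,\|A^{1/2}R\psi\|
=s\,\psi^\dagger X\psi .
\end{equation}
Thus $\pm\re(RaR)\le sX$. We apply $K$ and use (\ref{odd}) and (\ref{kappa}):
\begin{equation}
\pm{\cal L}[a]\le sK[X]=s(A-\omega)\le\kappa sA .
\end{equation}
The norm of ${\cal L}$ is therefore at most $\kappa$.

\medskip\noindent
{\bf Result 1.} {\it Under assumptions (i)--(iii), every eigenvalue $\lambda$ of ${\cal L}$ on gap functions with bounded $\|\phi^o\|/\omega$ satisfies}
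\begin{equation}
|\lambda|\le1-1/Z .
\label{lambda}
\end{equation}

For the isotropic Einstein model, essentially this estimate appears in Ref.~\cite{PC}. The bound is attained. For a wide band with isotropic elastic scattering one has $A=\omega+\Gamma$, and ${\cal L}$ multiplies an $s$-wave triplet gap by $\Gamma/(\omega+\Gamma)$. At $\omega=\pi T$ this factor equals $1-1/Z$.

A single band with charge and spin propagators $D^C$ and $D^S$ illustrates the mechanism. The normal self-energy contains $D^C+3D^S$. The singlet and triplet gap equations contain $D^C-3D^S$ and $D^C+D^S$. After the subtraction in (\ref{K}), both $D^C$ and $D^S$ give nonnegative kernels. Neither pairing kernel can then exceed the normal kernel in modulus, whatever the momentum dependence.

\subsection{Nonlinear equations}

A first order transition needs no linear instability, so we now compare two solutions at a finite distance from each other. We use the fact that inversion does not increase a suitable distance between matrices with positive Hermitian part. Helton, Rashidi Far and Speicher used a contraction of this kind to prove uniqueness for the matrix Dyson equation of random matrix theory \cite{HRS}. The identity (\ref{ward}) is also a standard tool for the stability of that equation \cite{AEK}. The full Eliashberg equations cannot be a contraction, since normal and superconducting solutions coexist. The argument does apply, however, to their odd part.

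Let $(A,B)$ and $(A',B')$ satisfy (\ref{odd}) with the same $K$, and let $0<A,A'\le Z\omega$. No equation is imposed on $B$ or $B'$. Suppose that $|M-M'|_{A,A'}\le s<\infty$. From $R-R'=-R(M-M')R'$ and (\ref{ward}) we obtain
\begin{align}
|\psi^\dagger(R-R')\psi|
&\le s\,\|A^{1/2}R^\dagger\psi\|\,\|A'^{1/2}R'\psi\|\nonumber\\
&=s\,(\psi^\dagger X\psi)^{1/2}(\psi^\dagger X'\psi)^{1/2}.
\end{align}
The inequality between geometric and arithmetic means then gives, for all real $\theta$ and all $t>0$,
\begin{equation}
\re\big[e^{i\theta}(R-R')\big]\le\frac s2\Big(tX+\frac{X'}t\Big).
\label{inv}
\end{equation}
The numbers $s$ and $t$ do not depend on $k$ or $\omega$, so $K$ may be applied to both sides. With $\theta=0$ and $\theta=\pi$, Eqs.~(\ref{odd}) and (\ref{kappa}) yield
\begin{equation}
\pm(A-A')\le\frac s2\Big[t(A-\omega)+\frac{A'-\omega}t\Big]
\le\frac{\kappa s}2\Big(tA+\frac{A'}t\Big).
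\label{step}
\end{equation}

To turn this into a norm bound, fix $k$ and $\omega$ and put $J=A'^{-1/2}AA'^{-1/2}>0$. Multiplying (\ref{step}) on both sides by $A'^{-1/2}$ shows that each eigenvalue $z$ of $J$ obeys $|z-1|\le\kappa s\,(tz+1/t)/2$. The choice $t=z^{-1/2}$ gives $(z-1)^2/z\le(\kappa s)^2$. The matrix $N=A^{-1/2}(A-A')A'^{-1/2}$ satisfies
\[
N^\dagger N=(J-1)J^{-1}(J-1),
\]
so $\|N\|\le\kappa s$. We have shown that
\begin{equation}
|A-A'|_{A,A'}\le\kappa\,|M-M'|_{A,A'}
\le\kappa\big(|A-A'|_{A,A'}+|B-B'|_{A,A'}\big).
\end{equation}
The left side is finite, because $A$ and $A'$ lie between $\omega$ and $Z\omega$. We may therefore solve for it, using $\kappa/(1-\kappa)=Z-1$.

\medskip\noindent
{\bf Result 2.} {\it Any two solutions of (\ref{odd}) with $0<A,A'\le Z\omega$ satisfy}
\begin{equation}
|A-A'|_{A,A'}\le(Z-1)\,|B-B'|_{A,A'} .
\label{main}
\end{equation}
{\it In particular, $\Sigma^e$ determines $\Sigma^o$ uniquely.}
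\medskip

Now take any solution of the Eliashberg equations, and set $A'=\tau_3A\tau_3$ and $B'=\tau_3B\tau_3$. This gauge transformation reverses the sign of the gap. By (\ref{Kprop}), the pair $(A',B')$ also solves (\ref{odd}). The differences are $A-A'=2i\phi^o$ and $B-B'=2\phi^e$. We insert them in (\ref{main}) and use
\[
\frac{\|C\|}{Z\omega}\le\|A^{-1/2}CA'^{-1/2}\|\le\frac{\|C\|}{\omega}.
\]

\medskip\noindent
{\bf Result 3.} {\it Under assumptions (i)--(iii), every solution obeys}
\begin{equation}
\sup_{k,\omega}\frac{\|\phi^o\|}{\omega}
\le Z(Z-1)\,\sup_{k,\omega}\frac{\|\phi^e\|}{\omega}.
\label{gapbound}
\end{equation}
{\it A solution whose gap is odd in frequency has $\phi=0$.}
\medskip

In a multiband system the gap and the pair amplitude need not have the same parity, but a purely odd $F$ is excluded as well. Both terms of (\ref{sigma}) give contributions to $\phi^e$ that are linear in $F^e$. Thus $F^e=0$ implies $\phi^e=0$, and then $\phi=0$ and $F=0$.

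The same reasoning applies to other symmetries. Let a unitary or antiunitary transformation, possibly combined with a relabeling of $k$, commute with $K$. It maps solutions of (\ref{odd}) to solutions. In the antiunitary case this follows from $\re(A-iB)^{-1}=\re(A+iB)^{-1}$. If the transformation leaves $B$ invariant, Result 2 shows that it leaves $A$ invariant. An odd-frequency self-energy alone can therefore break neither spin rotation, translation nor time reversal symmetry, as long as the boson propagator respects it.

It remains to consider the convention of Refs.~\cite{SMM,KFM}, in which $+|\phi|^2$ appears in the denominators of the Green's functions. The equations used below $T_c$ in Ref.~\cite{LHSB} have this form too. Here the odd gap matrix $\phi$ is taken to be Hermitian, while the normal self-energy is treated as before. Equivalently,
\[
\Sigma(-\omega)=\tau_3\Sigma(\omega)^\dagger\tau_3,\qquad
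G(-\omega)=\tau_3G(\omega)^\dagger\tau_3 .
\]
The gap is now part of $B$, and $A$ commutes with $\tau_3$. As before, a solution is required to have $A>0$ and bounded $\|\Sigma^o\|/\omega$.

With primes denoting conjugation by $\tau_3$, we have $i\Sigma^o=A-\omega+i\phi$ and $iG^o=(R+R'^\dagger)/2$. The relation $\Sigma^o=K[G^o]$ does not depend on the convention. Its Hermitian and anti-Hermitian parts give
\begin{equation}
A-\omega=\tfrac12K[X+X'],\qquad 2\phi=K[Y-Y'] .
\end{equation}
Since $M-M'=2i\phi$ and $A'=A$, inequality (\ref{inv}) holds with $s=|2\phi|_{A,A}<\infty$. For $t=1$ and $\theta=\mp\pi/2$ it reads $\pm(Y-Y')\le s(X+X')/2$. Applying $K$, we find
\begin{equation}
\pm2\phi\le s(A-\omega)\le\kappa sA .
\end{equation}
Hence $s\le\kappa s$, and $s=0$. {\it A nonzero, purely odd gap is impossible in this convention also.}

\subsection{Fermi-surface limit}

We return to the Hamiltonian convention and consider a wide band. Write $k=(p,\xi)$, where $p$ runs over a Fermi surface of any shape and any number of sheets. Let $H=\xi\tau_3+h(p)$, where $h$ contains any Zeeman, spin-orbit or Doppler terms. The interaction and the self-energy do not depend on $\xi$.

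With $m=\omega+i(h+\Sigma)$, so that $\re m=A>0$, the propagator enters the self-energy only through the principal value integral
\begin{equation}
\cG=\frac1\pi\int d\xi\,(m+i\xi\tau_3)^{-1}=S\tau_3,\qquad S=\sgn(\tau_3m).
\label{qc}
\end{equation}
Here $\sgn$ is the matrix function equal to $+1$ on the right half plane and $-1$ on the left. It is well defined because $m+i\xi\tau_3$ is invertible for all real $\xi$, so that $\tau_3m$ has no imaginary eigenvalue. It follows that
\begin{equation}
S^2=1,\qquad [S,\tau_3m]=0,\qquad \re\cG>0 .
\label{qcprop}
\end{equation}
In the normal state $\cG=1$.

The $\xi$-integrated pair amplitude is odd (upper sign) or even (lower sign) precisely when
\begin{equation}
\cG=\begin{pmatrix}u&f\\ \pm f^\dagger&\bar u\end{pmatrix}.
\end{equation}
The odd case includes the strong coupling states of Ref.~\cite{heid} and their anisotropic and nonunitary counterparts. For those states $h=0$ and the whole self-energy is odd, so $m$ is Hermitian. The substitution $\xi\to-\xi$ then shows that $\cG$ is Hermitian.

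The condition $S^2=1$ gives $u^2=1\pm ff^\dagger$ and $\bar u^2=1\pm f^\dagger f$. Since $\re u>0$, the eigenvalues of $u$ have positive real parts. Their squares are real, so the Hermitian matrix $P=u^2$ is positive definite. The matrix $u$ commutes with $P^{1/2}$, whence $(u-P^{1/2})(u+P^{1/2})=0$. The second factor has positive Hermitian part and is invertible. The same holds for $\bar u$, and therefore
\begin{equation}
u=(1\pm ff^\dagger)^{1/2},\qquad \bar u=(1\pm f^\dagger f)^{1/2}.
\label{u}
\end{equation}

We can now drop the frequency symmetry of $D$, which fails for ferromagnetic magnons or chiral phonons. The even part $D^e$ of any physical propagator still has the form (\ref{spec}). Suppose that the integrated pair amplitude is odd. By (\ref{u}), $\cG$ is Hermitian, which means $\int d\xi\,G^e=0$. The odd part of (\ref{sigma}) then reduces to (\ref{odd}), with $D^e$ in place of $D$ in (\ref{K}).

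The commutation relation in (\ref{qcprop}) reads $\tau_3\cG m=m\cG\tau_3$. Its adjoint is the same relation for $m^\dagger$, so $[S,\tau_3A]=0$. Moreover, $S\tau_3A=\cG A$ is a product of two positive definite matrices and has positive eigenvalues. Together with $S^2=1$, this shows that $S=\sgn(\tau_3A)$.

Replacing $B$ by $\xi\tau_3$ thus leaves $\cG$ unchanged, and the pair $(A,\xi\tau_3)$ solves (\ref{odd}). So does its gauge transform $(\tau_3A\tau_3,\xi\tau_3)$. Result 2 gives $A=\tau_3A\tau_3$. Hence $S=\tau_3$ and $f=0$.

\medskip\noindent
{\bf Result 4.} {\it In the Fermi-surface limit, a nonzero and purely odd integrated pair amplitude is impossible whenever the even part of $D$ satisfies (iii). The odd part of $D$ is unrestricted.}

\subsection{Arbitrary interactions}

Effective interactions that violate (\ref{Kprop}) can have odd solutions \cite{PC,LHSB}, and for these the thermodynamic question remains. We stay in the Fermi-surface limit and cut off the frequency sums at an arbitrary finite value. Define
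\begin{equation}
\langle C,C'\rangle=\pi T\sum_{\omega>0}\int dp\;\re\tr(CC'),
\end{equation}
where the measure $dp$ includes the density of states per spin. Let $m_0=\omega+ih$, and write the self-consistency equation at coupling strength $g>0$ as
\begin{equation}
m=m_0+g\Lambda[\cG].
\end{equation}
We assume only that the charge-conserving, real-linear map $\Lambda$ is symmetric,
$\langle C,\Lambda[C']\rangle=\langle\Lambda[C],C'\rangle$.
This says that the self-energy derives from a two-body interaction. The normal and pairing kernels may have any sign and need not be related.

The difference between the thermodynamic potentials of the paired and normal states is given by the Bardeen-Stephen expression \cite{BS,YA}. In matrix form it reads
\begin{equation}
\delta\Omega=-w-\frac g2\big\langle\cG-1,\Lambda[\cG+1]\big\rangle,
\qquad w=\langle m_0,\cG-1\rangle .
\label{BSf}
\end{equation}
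Consider a branch of solutions at fixed $T$ that is continuously differentiable in $g$, and denote $d/dg$ by a dot. The symmetry of $\Lambda$ gives
\begin{equation}
\frac{d\,\delta\Omega}{dg}=-\langle m,\dot\cG\rangle
-\frac12\big\langle\cG-1,\Lambda[\cG+1]\big\rangle .
\label{HF}
\end{equation}
The first term vanishes. Indeed, $S^2=1$ implies $\dot S=-S\dot SS$, and $S$ commutes with $\tau_3m$, so that
\[
\tr(m\dot\cG)=\tr(\tau_3m\dot S)=-\tr(S\tau_3mS\dot S)=-\tr(\tau_3m\dot S)=0 .
\]
What is left of (\ref{HF}) is the coupling constant formula from which Ref.~\cite{heid} starts. By (\ref{BSf}), its right side equals $(\delta\Omega+w)/g$. The interaction can thus be eliminated without any expansion in the gap:
\begin{equation}
\frac{d}{dg}\,\frac{\delta\Omega}{g}=\frac{w}{g^2}.
\label{flow}
\end{equation}
For a state of definite frequency parity, the diagonal blocks (\ref{u}) are Hermitian. The term $ih$ therefore drops out of $w$, and
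\begin{equation}
w=2\pi T\sum_{\omega>0}\omega\int dp\;
\tr\Big[(1\pm ff^\dagger)^{1/2}-1\Big].
\label{w}
\end{equation}
For $f\ne0$ this is positive in the odd case and negative in the even case.

\medskip\noindent
{\bf Result 5.} {\it Along every such branch of paired solutions, $\delta\Omega/g$ increases strictly with $g$ if the integrated pair amplitude is odd, and decreases strictly if it is even.}
\medskip

There are two consequences.
\begin{enumerate}
\item An odd branch that leaves the normal state at $g_c$ and extends to $g>g_c$ has
\begin{equation}
\delta\Omega(g)=g\int_{g_c}^{g}\frac{w(g')}{g'^2}\,dg'>0 .
\end{equation}
This holds for any anisotropy, any spin structure and any size of the gap. For an isotropic singlet gap $\Delta$ near threshold, (\ref{w}) becomes $\pi T{\cal N}(0)\sum_n\overline{|\Delta|^2}/|\omega_n|$. Here ${\cal N}(0)$ is the density of states, the bar is an angular average, and $n$ runs over all integers. This recovers Heid's strong coupling result.

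\item If an odd branch has the same potential as the normal state or an even branch at some coupling, it lies above that state at all larger couplings for which both continue. An increase of the coupling therefore cannot drive a first order transition from either state into the odd one.
\end{enumerate}

\section{Discussion}

For boson exchange, none of the scenarios left open in Ref.~\cite{heid} leads to a purely odd gap. Result 3 makes no assumption about anisotropy, unitarity, the size of the gap or its spatial form. The first order mechanism suggested there requires $|\Delta|^2>\omega^2+\epsilon_{\bf k}^2$ at weak coupling. This already conflicts with $A>0$, in line with the causality objection of Dolgov and Losyakov \cite{DL}. Result 3 also closes the singlet and multiband cases left open in Ref.~\cite{LHSB}. Purely odd solutions found without the normal self-energy cannot survive when it is computed from the same interaction, if that interaction obeys (iii).

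Our results do not exclude odd-frequency order in every model. First, vertex corrections can enhance the pairing kernel relative to the normal kernel \cite{PC,SAO}. If they are modeled by a constant factor $r$ in the pairing channel, (\ref{lambda}) shows that a purely odd instability requires
\begin{equation}
|r|\ge\frac{Z}{Z-1}.
\end{equation}
A small correction can suffice only if $Z$ is large. This agrees with the marginal behavior found in quantum critical metals at $T=0$, where $Z$ diverges \cite{WZAC}. At $T=0$ our estimates apply only to solutions with finite $Z$. Composite pairing in Kondo lattices \cite{CMT,HK} also lies outside the form (\ref{sigma}).

Second, the gap may have both parities, as it does in a Zeeman field \cite{MKK}. Such mixed states are allowed, whether uniform or modulated. By (\ref{gapbound}), the odd component vanishes together with the even one as long as $Z$ stays bounded.

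Third, the interaction may violate (iii). An example is the sign-reversed phonon propagator of Ref.~\cite{LHSB}. Result 5 then restricts the thermodynamics, but it does not forbid solutions. In particular, an odd branch on the weak coupling side of its bifurcation point has $\delta\Omega<0$ by (\ref{flow}). Such a branch is not reached by switching on the interaction continuously, and the argument of Ref.~\cite{heid} does not address it either. Frequency-asymmetric propagators are covered only in the Fermi-surface limit.

To summarize, in the Eliashberg theory of boson exchange with a frequency-symmetric propagator, the even-frequency self-energy fixes the odd-frequency one. Every superconducting solution has an even-frequency gap component, whatever the band structure and the spatial form of the state.

\end{document}
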